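# Lagrangian maps of multiplicity two have rationally convex image

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a smooth map from a closed $n$-manifold to $\mathbb C^n$ that is Lagrangian for some Kähler form. We prove that if every fibre of $f$ has at most two points, counted with multiplicity, then the image is rationally convex. This covers arbitrary open Whitney umbrellas and arbitrarily degenerate double self-intersections. The bound is sharp: for every $n\ge2$ there is a smooth Lagrangian immersion of a torus, with at most triple points, whose image is not rationally convex.

## 1. Introduction

A compact set $X\subset\mathbb C^n$ is *rationally convex* if every point outside $X$ is a zero of a polynomial that has no zeros on $X$. We write $\mathcal R(X)$ for the uniform closure of the rational functions with poles off $X$.

### Known results

Rational convexity is known for the following sets.

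- Compact embedded submanifolds that are Lagrangian, or isotropic, for a Kähler form (Duval–Sibony [DS]).
- Lagrangian immersions with finitely many transverse double points (Gayet [Ga]), or with finitely many quadratic self-tangencies (Duval–Gayet [DG]).
- Lagrangian surfaces in $(\mathbb C^2,\omega_{\rm st})$ with transverse double points and one *standard* open Whitney umbrella (Shafikov–Sukhov [SS1]). This was extended in [SS2] to finitely many standard umbrellas, together with the equality $\mathcal R(X)=C(X)$.

A standard umbrella is the image of
$$(t,s)\mapsto(ts+it^2,\ \tfrac23t^3+is)\tag{1}$$
under a complex affine symplectic map. The umbrellas in Givental's Lagrangian inclusions [Gi] are images of (1) under arbitrary local symplectomorphisms. For these, Mitrea–Shafikov [MS] proved local polynomial convexity. Converse results for immersions with finitely many self-intersections are in [Mi] and [GS].

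### New results

We say that a smooth map $f:M\to\mathbb C^n$ has *multiplicity at most two* if each nonempty fibre is of one of three types:

1. one point, at which $f$ is an immersion;
2. two points, at both of which $f$ is an immersion;
3. one point $a$, with $\ker df_a=\mathbb Re$ a line and $d^2f_a(e,e)\notin\operatorname{im}df_a$.

This condition is invariant under diffeomorphisms of the source and the target.

**Theorem A.** *Let $\omega$ be a Kähler form on $\mathbb C^n$ and $M$ a closed $n$-manifold. Let $f:M\to\mathbb C^n$ be a $C^\infty$ map of multiplicity at most two with $f^*\omega=0$. Then $X=f(M)$ is rationally convex, and $\mathcal R(X)=C(X)$.*

The double points may form an infinite set, and the two branches may be tangent to any order, including infinite order. The points of type 3 need not be isolated, and double points may accumulate at them.

The map (1) is of type 3 at the origin. Hence **every Lagrangian inclusion of a closed surface is rationally convex**, for any Kähler form and with any number of umbrellas, standard or not.

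**Theorem B.** *For every $n\ge2$ there is a $C^\infty$ Lagrangian immersion of the $n$-torus into $(\mathbb C^n,\omega_{\rm st})$ whose fibres have at most three points and whose image is not rationally convex.*

### Method

As in [DS], we construct an almost holomorphic function without zeros on $X$ and correct it by Hörmander's theorem. At a transverse double point, [DG] adds the functions $E,E'$ attached to the two branches. We use $E^2+E'^2+2\cos\theta\,EE'$ instead, and choose $\theta$ by Yomdin's quantitative Sard theorem. The use of that theorem in such constructions goes back to Donaldson [Do]. Our treatment of periods is a variant of the one in [AGM].

Near points of type 3 this function has zeros on $X$. We remove them with an entire function that plays the role of the Airy function at a caustic.

## 2. Conventions and a criterion

Write $\omega=dd^c\varphi$, where $d^c=i(\bar\partial-\partial)$ and $\varphi$ is smooth and strictly plurisubharmonic. Thus $2\partial\varphi=d\varphi+id^c\varphi$. Let $\langle\xi,\eta\rangle=\sum\varphi_{z_j\bar z_l}\xi_j\bar\eta_l$. The Lagrangian condition reads $\operatorname{Im}\langle df\,\xi,df\,\eta\rangle=0$.

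Put $\nu=1/(1+b_1(M))$. Fix a small $\varepsilon>0$ with $2n\varepsilon<\nu$. For a large integer $k$ put
$$K=k^\varepsilon,\qquad \delta=K^{-1},\qquad \ell=k^{-1/4},\qquad R=\ell^2K^2,\qquad h=\ell K^5,$$
and let $U=\{z:\operatorname{dist}(z,X)<R\}$.

A quantity is *negligible* if it is $O(k^{-N})$ for every $N$. It is *small* if it is $O(\ell K^C)$ with $C$ an absolute constant. We write $x\doteq y$ if $x-y$ is small. Only finitely many such exponents $C$ occur, and we take $\varepsilon$ so that $\ell K^{C+20}\to0$ for all of them. Implied constants do not depend on $k$, on the points considered, or on the parameter $\theta\in[0,1]$ introduced below.

For a function $\sigma$ on $U$ put $|\sigma|_k=|\sigma|e^{-2k\varphi}$.

**Lemma 1.** *Suppose that there is $A$ such that, for an unbounded set of $k$, there is $\sigma\in C^\infty(U)$ with the following properties:*

- *(i) $|\sigma|_k\le k^A$ on $U$, and $|\bar\partial\sigma|_k$ is negligible on $U$;*
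- *(ii) each point of $X$ is at negligible distance from a point where $|\sigma|_k\ge k^{-A}$.*

*Then $X$ is rationally convex.*

*Proof.* Let $p\notin X$, and let $\mathbb B$ be an open ball containing $X$ and $p$. Choose smooth functions $\chi_1,\chi_2$ with values in $[0,1]$ and $j$-th derivatives $O(R^{-j})$ as follows.

- $\chi_1$ is supported in $U$ and equals $1$ where $\operatorname{dist}(\cdot,X)\le R/2$.
- $\chi_2$ equals $0$ where $\operatorname{dist}(\cdot,X)\le R/4$ and $1$ where $\operatorname{dist}(\cdot,X)\ge R/2$.

For a fixed small $c>0$, the weight
$$\Phi=2k\varphi+ckR^2\chi_2+n\log|z-p|$$
satisfies $dd^c\Phi\ge dd^c|z|^2$ on $\mathbb B$. Since $kR^2=K^4$, the function $|\bar\partial(\chi_1\sigma)|e^{-\Phi}$ is negligible.

Hörmander's theorem [H] gives $u$ on $\mathbb B$ with $\bar\partial u=\bar\partial(\chi_1\sigma)$ and $\|ue^{-\Phi}\|_{L^2}$ negligible. The function $u$ is holomorphic near $p$, and integrability forces $u(p)=0$. Apply the standard estimate
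$$|u(z)|\lesssim r^{-n}\|u\|_{L^2(B(z,r))}+r\|\bar\partial u\|_{L^\infty(B(z,r))}$$
with $r=1/k$. It shows that $|u|_k$ is negligible within distance $R/8$ of $X$.

The holomorphic function $G=\chi_1\sigma-u$ vanishes at $p$. Cauchy's estimates give $|dG|_k\lesssim k^{A+1}$ within distance $R/16$ of $X$. By (ii), $G$ has no zeros on $X$. A Taylor polynomial of $G$ of high degree, minus its value at $p$, is the required polynomial. ∎

## 3. Complexification

Realize $M$ as a real analytic submanifold of some $\mathbb R^d$, with complexification $M_{\mathbb C}\subset\mathbb C^d$. Let
$$\Omega=\{a\in M_{\mathbb C}:|\operatorname{Im}a|<\delta\}.$$
All charts are complexified real analytic charts.

For $g\in C_c^\infty(\mathbb R^d)$, let $\tilde g$ be the entire function with Fourier transform $\hat g(\xi)\varrho(\delta\xi)$, where $\varrho\in C_c^\infty$ equals $1$ near $0$. Each derivative of $\tilde g$ is bounded, uniformly in $k$, where $|\operatorname{Im}a|=O(\delta)$. On $\mathbb R^d$, the difference $\tilde g-g$ and all its derivatives are negligible. We apply this to functions on $M$ after extending them smoothly. Put
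$$F=\tilde f,\qquad P=(2\varphi_{z_1}\circ f,\dots,2\varphi_{z_n}\circ f)^{\sim}.$$
Let $\lambda(a)$ be the least singular value of $dF_a$ on $T_aM_{\mathbb C}$. "Preimage" always means preimage under $F:\Omega\to\mathbb C^n$.

### 3.1 Fibres of $F$

Call $a'\in\Omega$ a *partner* of $a\in\Omega$ if $F(a')=F(a)$ and either $a'\ne a$ or $\lambda(a)=0$.

**Lemma 2.** *For large $k$ the following hold.*

- *(a) Each point has at most one partner.*
- *(b) Let $a,a'$ be partners with $|\operatorname{Im}a|,|\operatorname{Im}a'|\le\delta/2$. On a ball of radius $c\delta$ about $a$ there is a holomorphic map $\iota$, with uniformly bounded derivatives of each order, that sends each point to its partner.*
- *(c) If $|\operatorname{Im}a|+\lambda(a)=O(h)$, then $a$ has a partner $a'$, and $|a-a'|\asymp\lambda(a)$.*
- *(d) If $|\operatorname{Im}a|=O(h)$ and $|z-F(a)|\le2R$, then $z$ has a preimage within $O(\ell K)$ of $a$.*

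*Proof.* By compactness it suffices to work near one fibre of $f$. We use convex coordinate boxes of small fixed real size and of imaginary size $O(\delta)$.

At an immersion point $dF$ is invertible, because Lagrangian planes are totally real. So $F$ is uniformly bi-Lipschitz on the box, and the inverse function theorem settles types 1 and 2.

At a point $a_0$ of type 3, take coordinates $(t,s)\in\mathbb R\times\mathbb R^{n-1}$ with $f_t(a_0)=0$. Differentiating $\operatorname{Im}\langle f_t,f_{s_j}\rangle=0$ in $t$ shows that $f_{tt}$ and the $f_{s_j}$ span a Lagrangian plane at $a_0$. They therefore form a complex basis. Choose linear coordinates $z=(z_1,z_*)$ in which $f_{tt}(a_0)=(2,0)$ and $f_s(a_0)=(0,I)$. Put
$$A(a,a')=\int_0^1dF_{a+x(a'-a)}\,dx,\qquad \Gamma_a(a')=\big(\det A(a,a'),\ F_*(a')-F_*(a)\big).$$
We have $F(a')-F(a)=A(a,a')(a'-a)$, and the last $n-1$ rows of $A$ are independent. Hence $\Gamma_a(a')=0$ exactly when $a'$ is a partner of $a$.

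On the box, $d\Gamma_a$ is uniformly close to a fixed triangular matrix with unit diagonal. So $\Gamma_a$ is uniformly bi-Lipschitz. This gives (a), and the implicit function theorem gives (b). It also gives (c), since $|\Gamma_a(a)|=|\det dF_a|\asymp\lambda(a)$.

For (d), solve $F_*(t,s)=z_*$ for $s=s(t)$ on the disc $|t-t(a)|<c\delta$. The function $g(t)=F_1(t,s(t))-z_1$ satisfies $g(t(a))=O(R)$, $|g''|\ge1$ and $g'''=O(1)$. Its quadratic Taylor polynomial has a root inside a circle of radius $\asymp R^{1/2}$ about $t(a)$ on which its modulus is $\gtrsim R$. By Rouché's theorem, $g$ has a zero there too. ∎

In particular $F$ has finite fibres, so it is open. A holomorphic function near a fibre that takes equal values at partners descends to a holomorphic function of $z=F(a)$, by the removable singularity theorem.

### 3.2 The function $E$

Let $\Sigma\subset M$ be the compact set where $f$ is not an immersion. Choose smooth maps $g_j:M\to S^1$ representing a basis of $H^1(M;\mathbb Z)$.

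We may assume that $g_j=G_j\circ f$ near $\Sigma$, with $G_j$ smooth near $f(\Sigma)$. Indeed, $f|_\Sigma$ is injective, so we can approximate $g_j\circ(f|_\Sigma)^{-1}$ by a smooth circle-valued $G_j$. Then $g_j/(G_j\circ f)$ has a logarithm near $\Sigma$, and we modify $g_j$ using a cut-off of this logarithm.

The closed real forms $\beta_j=dg_j/(ig_j)$ now satisfy
$$|\beta_j(\xi)|\lesssim|df\,\xi|\quad\text{on }TM.\tag{2}$$

The form $f^*d^c\varphi$ is closed, so it equals $d\mu+\sum c_j\beta_j$ with $\mu$ and $c_j$ real. By Dirichlet's theorem there are infinitely many $k$ admitting integers $p_j$ with $|kc_j-p_j|\le k^{-\nu}$. We use only such $k$. On $\Omega$ define
$$H_0=(\varphi\circ f+i\mu)^\sim,\qquad H=H_0+\sum c_j\log\tilde g_j,\qquad E=e^{kH_0}\prod\tilde g_j^{\,p_j}.$$
The function $E$ is holomorphic, single valued and nowhere zero. The function $H$ is defined locally, up to imaginary constants. Locally,
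$$\log E=kH+\sum(p_j-kc_j)\log\tilde g_j.\tag{3}$$

The form $dH-P\cdot dF$ is negligible on $M$ with all its derivatives. By Taylor's formula,
$$dH-P\cdot dF\ \text{ is negligible on }\Omega.\tag{4}$$
Put $D=\varphi\circ F-\operatorname{Re}H$ and $\hat E=|E|e^{-k\varphi\circ F}$. On $M$, both $D$ and $\hat E-1$ are negligible.

Call $a\in\Omega$ *regular* if $|\operatorname{Im}a|<c_0\lambda(a)$, where $c_0>0$ is a sufficiently small constant.

**Lemma 3.** *Let $a$ be regular. Write $a=\alpha+iu$ in a chart, and put $Y=|dF_\alpha u|$. Then $|u|^2\lesssim c_0Y$ and, up to negligible errors,*
$$|2\partial\varphi(F(a))-P(a)|\lesssim Y,\qquad \log\hat E(a)\le-ckY^2+Ck^{-\nu}Y.$$
*In particular $\hat E(a)=O(1)$, and $\hat E(a)$ is negligible if $|\operatorname{Im}a|\ge\ell K^2$.*

*Proof.* We have $Y\gtrsim\lambda(\alpha)|u|$ and $\lambda(\alpha)\ge\lambda(a)/2$. This gives the first assertion.

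Put $\xi=dF_\alpha u$. Along the path $\alpha+ixu$, $0\le x\le1$, Taylor's formula gives, up to negligible errors,
$$\frac{dF}{dx}=i\xi+O(|u|^2),\qquad 2\partial\varphi(F)-P=-4ix\,\varphi_{z\bar z}\bar\xi+O(|u|^2).$$
This gives the second assertion. Together with (4) it also gives
$$D(a)=2\langle\xi,\xi\rangle+O(Y|u|^2+|u|^4)\ge cY^2.$$
By (2), $\log|\tilde g_j(a)|=O(Y+|u|^2)=O(Y)$. Now use (3). Finally, if $|\operatorname{Im}a|\ge\ell K^2$, then $kY^2\gtrsim K^8$. ∎

## 4. A model near points of type 3

Let $Z$ be the open set of points of $U$ having a preimage $a$ with $|\operatorname{Im}a|+\lambda(a)<h$. The fibre over $z\in Z$ is a pair of partners $a,a'$, possibly equal, with $|a-a'|=O(h)$.

Let $e\in\mathbb C^d$ span the line $\mathbb C(a-a')$, or the line $\ker dF_a$ if $a=a'$. In a chart this line comes from $\ker A(a,a')$, so it depends holomorphically on $z$. It is close to a real line, so we can normalize by $e\cdot e=1$, where the dot is the bilinear product. This determines $e$ up to sign.

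Extend $f$ near $M$ by composing with the nearest point projection onto $M$. The extension still satisfies $f^*\omega=0$. Consider the cubic form
$$Q(x,e)=\tfrac43\operatorname{Im}\langle df_xe,\ d^2f_x(e,e)\rangle,\qquad e\in\mathbb R^d.$$
Cut off its coefficients away from $M$ and apply the operation $\sim$ to them, obtaining $\tilde Q$. Define
$$w(a)=\frac{e\cdot(a-a')}{2\ell},\qquad v=\frac{\tilde Q(a,e)+\tilde Q(a',e)}{2\ell},\qquad \Theta(a)=\frac i2\big(\log E(a)-\log E(a')\big),$$
using one local branch of $\log E$. Thus $E(a')=e^{2i\Theta(a)}E(a)$.

Exchanging $a$ and $a'$ changes the signs of $w$ and $\Theta$. Changing the sign of $e$ changes the signs of $w$ and $v$. So $w^2$ and $v^2$ are holomorphic functions on $Z$. By Lemma 2(c),(d) they extend to the $R$-neighbourhood of $Z$, where they are bounded by a power of $k$. By Cauchy's estimates, so are their derivatives on $Z$.

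**Lemma 4.** *Fix $z\in Z$ and a sign of $e$. There are $w_0\in\mathbb C$ and a positive real $\gamma\asymp1$ such that, with $\tau=\operatorname{Im}w_0$, each preimage $a$ of $z$ and $w=w(a)$ satisfy:*

- *(a) $w^2=w_0^2+O(K^2)$, and hence $w=\pm w_0+O(K)$;*
- *(b) $|\operatorname{Im}a|/\ell\doteq|\operatorname{Im}w-\tau|$;*
- *(c) $v\doteq\gamma\tau$;*
- *(d) $\Theta(a)\doteq vw^3$;*
- *(e) $\log\hat E(a)\le C(\operatorname{Im}w-\tau)^2\max(0,-\tau\operatorname{Im}w)+\text{small}$.*

*If a given preimage $a$ is real, we can also arrange that $w(a)\doteq w_0$.*

*Proof.* Choose $\alpha\in M$ with $|z-f(\alpha)|<R$. If $a$ is real, take $\alpha=a$. By Lemma 2, both preimages lie within $O(h)$ of $\alpha$, and $\lambda(\alpha)=O(h)$. In particular $\operatorname{dist}(\alpha,\Sigma)\to0$ uniformly as $k\to\infty$.

*Coordinates.* Use orthogonal projection to $T_\alpha M$ as a chart, with orthonormal coordinates $(t,s)$ centred at $\alpha$. Choose $\partial_t$ to minimize $\langle df_\alpha\xi,df_\alpha\xi\rangle$ among unit vectors $\xi$. At $\alpha$, the vector $f_t$ is $O(h)$, the vectors $f_{s_j}$ are uniformly independent, all Hermitian products of these vectors are real, and $\langle f_t,f_{s_j}\rangle=0$.

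So there are affine coordinates centred at $f(\alpha)$, unitary for $\langle\,,\rangle$ at that point, with $f_t\in\mathbb C\times0$ and $f_{s_j}\in0\times\mathbb R^{n-1}$. Differentiating the Lagrangian condition gives $\operatorname{Im}\langle f_{tt},f_{s_j}\rangle=O(h)$. By the type 3 condition and compactness, $f_{tt}$ stays a fixed distance away from the real span of the $f_{s_j}$. After rotating $z_1$ we therefore have
$$f_{tt}=(2m,\,2\zeta+O(h)),\qquad m>0,\quad m\asymp1,\quad\zeta\in\mathbb R^{n-1}.$$
Define $w_0$ by $f_t=(2m\ell w_0,0)$.

Put $t=\ell T$ and $s=\ell^2S$. Both preimages lie in the range $T=O(K^5)$, $S=O(K^{10})$, as the last $n-1$ components of the equation $F=z$ show. In this range Taylor's formula gives, in $C^1$,
$$\ell^{-2}F\doteq G(T,S):=\big(m(T^2+2w_0T),\ BS+T^2\zeta\big),\tag{5}$$
where $B$ is a real invertible matrix.

*Proof of (a) and (b).* In these coordinates
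$$A(a,a')=\begin{pmatrix}m\ell(2w_0+T+T')+O(h^2)&O(h)\\O(h)&B+O(h)\end{pmatrix}.$$
This matrix is singular. Hence $T+T'\doteq-2w_0$ and $e=\pm\partial_t+O(h)$. We choose the direction of $t$ so that the sign is $+$. Then
$$w\doteq(T-T')/2\doteq T+w_0.$$
The first component of (5) gives $m(w^2-w_0^2)\doteq z_1/\ell^2=O(K^2)$, which is (a). Since $a-\alpha=t\partial_t+O(h^2)$, we get (b). The last assertion of the lemma is the case $T=0$.

*Proof of (c).* The ambient and the chart second derivatives of $f$ differ by a vector in $\operatorname{im}df_\alpha$, which does not affect $Q$. Thus $Q(\alpha,\partial_t)=\frac{16}3m^2\ell\tau$.

At $(\alpha,\partial_t)$, the derivative of $Q$ in $x$ along $\partial_t$ is $O(|f_t|)=O(h)$. Its derivative in $e$ along any vector $\xi$ is
$$\tfrac43\operatorname{Im}\langle df\,\xi,\ d^2f(\partial_t,\partial_t)\rangle+O(h).$$
This is also $O(h)$, as one sees by differentiating $\operatorname{Im}\langle df\,\xi,df\,\partial_t\rangle=0$ along $\partial_t$. Therefore $\tilde Q(a,e)=Q(\alpha,\partial_t)+O(h^2)$, and likewise for $a'$. This is (c), with $\gamma=\frac{16}3m^2$.

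*Proof of (d) and (e).* Let $\Lambda$ be the holomorphic quadratic polynomial with $\Lambda(0)=\varphi(0)$ and $\varphi=\operatorname{Re}\Lambda+|z|^2+O(|z|^3)$. On $M$ we have $2\partial\varphi(f)=\Lambda'(f)+2\bar f+O(|f|^2)$. Taking Taylor polynomials of degree two gives, in our range,
$$\ell^{-2}\big(P-\Lambda'(F)\big)\doteq2G^*.$$
Here $G^*=G-(4im\tau T,0)$ is $G$ with conjugated coefficients. Integrating (4) from $\alpha$ to $a$ gives, up to an imaginary constant independent of $a$,
$$k(H-\Lambda\circ F)\doteq2\int G^*\cdot dG\doteq G\cdot G-8im^2\tau\big(\tfrac23w^3-w_0w^2+\tfrac13w_0^3\big).\tag{6}$$
Subtract the same formula for $a'$. We get $k(H(a)-H(a'))\doteq-\frac{32}3im^2\tau w^3$. The sum in (3) varies by $O(h)$ in our range, so (d) follows.

Write $w=x+iy$ and $G=(G_1,G_*)$. Subtracting the real part of (6) from $|G|^2$ gives
$$-\log\hat E(a)\doteq kD(a)\doteq2|\operatorname{Im}G_*|^2+8m^2(y-\tau)^2\big(x^2+\tfrac13\tau^2+\tfrac23\tau y\big).$$
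This implies (e). ∎

Define two open subsets of $Z$:
$$Z_0=\{|w|<K^4,\ 2K^{-7}<|v|<K^3\},\qquad Z_1=\{|w|<2K^4,\ \tfrac12K^{-7}<|v|<2K^3\}.$$
By Lemmas 2(c) and 4, preimages of points of $Z_1$ satisfy $|\operatorname{Im}a|+\lambda(a)=O(\ell K^4)$. So the closure of $Z_1$ in $U$ lies in $Z$.

## 5. The construction outside $Z_0$

Let $\rho:\Omega\to[0,1]$ be smooth, equal to $1$ for $|\operatorname{Im}a|\le\ell K^2$ and to $0$ for $|\operatorname{Im}a|\ge2\ell K^2$, with $d\rho=O(1/\ell)$. For $\theta\in[0,1]$ and $z\in U$ put
$$\sigma_0(z)=(\rho E)(a)^2+(\rho E)(a')^2+2\cos\theta\,(\rho E)(a)(\rho E)(a').$$
Here $a$ is a preimage of $z$ and $a'$ is its partner. If there is no partner, the terms containing $a'$ are omitted. Put also
$$q(x)=(1+e^{i\theta}e^{2ix})(1+e^{-i\theta}e^{2ix}).$$
If $z\in Z$ and $\rho(a)=\rho(a')=1$, then $\sigma_0=E(a)^2q(\Theta(a))$.

**Lemma 5.** *The function $\sigma_0$ is smooth near $U\setminus Z_0$. On $U\setminus Z_0$ we have $|\sigma_0|_k=O(1)$, and $|\bar\partial\sigma_0|_k$ is negligible. For a suitable $\theta=\theta_k$ we have $|\sigma_0|_k\gtrsim k^{-6}$ on $F(M)\setminus Z_0$.*

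*Proof.* Let $z\in U\setminus Z_0$.

*Case 1: some preimage in $\operatorname{supp}\rho$ is not regular.* At this preimage $\lambda=O(\ell K^2)$. So $z\in Z$ and $w=O(K^2)$. By Lemma 4(a),(c), $v=O(K^2)$. Since $z\notin Z_0$, we must have $|v|\le2K^{-7}$.

Hence $\tau=O(K^{-7})$ and $\operatorname{Im}w=O(K)$. By Lemma 4(b), $\rho=1$ near both preimages, so $\sigma_0$ is holomorphic near $z$. By (e), $\hat E=O(1)$ at both preimages. By (d), $\Theta=O(1/K)$, so $|q(\Theta)|\ge1$. If $z\in F(M)$, this gives $|\sigma_0(z)|_k\gtrsim1$ for every $\theta$.

*Case 2: all preimages in $\operatorname{supp}\rho$ are regular.* These preimages depend holomorphically on $z$, and Lemma 3 bounds $\sigma_0$. Each term of $\bar\partial\sigma_0$ contains $d\rho$ at some preimage. At that preimage $\hat E$ is negligible and $\lambda\gtrsim\ell K^2$. So $|\bar\partial\sigma_0|_k$ is negligible.

Now let $z=F(a)$ with $a\in M$. If $a$ has no partner, or if $\rho(a')<1$, then $|\sigma_0(z)|_k-1$ is negligible. Otherwise
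$$\sigma_0(z)=E(a)^2(1+e^{i\theta}\xi(a))(1+e^{-i\theta}\xi(a)),\qquad \xi=(E\circ\iota)/E.\tag{7}$$

Let $\mathcal B$ be the set of $a\in M$ having a regular partner $a'$ with $\rho(a')=1$ and $\big||\xi(a)|-1\big|\le k^{-3}$. This set does not depend on $\theta$. Outside $\mathcal B$, the last two factors in (7) have modulus at least $k^{-3}$.

For $a\in\mathcal B$, apply Lemma 3 at $a'$. It gives $kY^2\lesssim k^{-\nu}Y+k^{-3}$, so $Y\lesssim k^{-1-\nu}$. Since $P(a)-2\partial\varphi(z)$ is negligible, it also gives $|P(a')-P(a)|\lesssim k^{-1-\nu}$. By (3), (4) and $F\circ\iota=F$,
$$d\log\xi(a)=k\big(P(a')-P(a)\big)\cdot dF_a+O(k^{-\nu})=O(k^{-\nu}).\tag{8}$$

We use Yomdin's theorem [Y]: *if $p$ is a real polynomial of degree at most $N$ on $\mathbb R^n$ and $r>0$, then $p(\{|x|\le1:|\nabla p(x)|\le r\})$ can be covered by $C(n,N)$ intervals of length $r$.*

Cover $\mathcal B$ by $O(K^{2n})$ balls in $M$ of radius $\delta^2$ centred in $\mathcal B$. By Lemma 2(b), $\arg\xi$ is defined on each ball, and its derivatives of each order are $O(k)$. Fix $N\ge1/\varepsilon$. On each ball, $\arg\xi$ differs from its Taylor polynomial of degree $N$ by $O(1/k)$ in $C^1$.

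By (8) and Yomdin's theorem, $\arg\xi(\mathcal B)$ is covered by $O(K^{2n})$ arcs of length $O(k^{-\nu})$. Their total length tends to $0$, because $2n\varepsilon<\nu$. So some $\theta\in[0,1]$ places both points $-e^{\pm i\theta}$ at distance at least $k^{-3}$ from $\xi(\mathcal B)$. Now (7) gives the lower bound. ∎

Fix this $\theta$ from now on.

## 6. The construction on $Z_1$

### 6.1 An entire function

In the closed upper half-plane let
$$S_1=\{|\eta|\le\tfrac14\}\cup\{\operatorname{Im}\eta\le\tfrac14|\operatorname{Re}\eta|\},\qquad S_2=\{|\eta|\le\tfrac12\}\cup\{\operatorname{Im}\eta\le|\operatorname{Re}\eta|\}.$$
Choose a smooth function $\kappa$ with values in $[0,1]$ and bounded derivatives, equal to $1$ on $S_1$ and supported in $S_2$. Note that
$$\operatorname{Im}\eta^3\ge|\eta|^2\operatorname{Im}\eta\qquad\text{if }0\le\operatorname{Im}\eta\le|\operatorname{Re}\eta|.\tag{9}$$

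Suppose that $|x-\eta^3|\le1/100$. If $|\eta|\le\frac12$, both factors of $q(x)$ have real part at least $1$. If $\eta\in\overline{S_2\setminus S_1}$ and $|\eta|\ge\frac12$, then $\operatorname{Im}\eta^3\ge|\eta|^3/5\ge1/40$, so $|e^{2ix}|\le e^{-3/100}$. In both cases the principal logarithms of the two factors define a bounded function $\log q(x)$.

Define $q(x)^{\kappa(\eta)}$ to be $q(x)$ for $\eta\in S_1$, to be $e^{\kappa(\eta)\log q(x)}$ for $\eta\in S_2\setminus S_1$, and to be $1$ otherwise. For $|x-\eta^3|\le 1/100$ this expression is smooth and bounded. It is bounded away from zero unless $\eta\in S_1$ and $|\eta|>\frac12$.

The function $g(\eta)=\kappa_{\bar\eta}(\eta)\log q(\eta^3)$ vanishes near the real axis and is $O(e^{-c|\eta|^3})$. Extend it to an odd function on $\mathbb C$, and put $L=g*\frac1{\pi\eta}$. Then $L$ is smooth, bounded and even, and $L_{\bar\eta}=g$. Therefore
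$$J(\eta)=e^{-2i\eta^3}q(\eta^3)^{\kappa(\eta)}e^{-L(\eta)}$$
is holomorphic in the upper half-plane. Near the real axis it equals $(2\cos2\eta^3+2\cos\theta)e^{-L(\eta)}$. Hence $J$ extends to an even entire function.

### 6.2 The function $\sigma_1$

Fix a smooth $\vartheta:\mathbb C\to\mathbb C$ that equals $1$ for $|\zeta|\le1$ and $0$ for $|\zeta|\ge2$, and such that $\bar\partial\vartheta$ vanishes to infinite order on $\mathbb R$. One obtains it from an almost holomorphic extension of a real cut-off function. On $Z_1$ put
$$\chi=\vartheta(K^{-8}w^2)\,\vartheta(K^{-6}v^2)\,\big(1-\vartheta(K^{14}v^2)\big).$$
Then $\chi=1$ on $Z_0$. On $Z_1$, Lemma 4 gives $w_0=O(K^4)$ and $\tau=O(K^3)$, so $\operatorname{Im}w^2=O(K^7)$. Also $\operatorname{Im}v^2$ is small. Thus all three arguments of $\vartheta$ have imaginary part $O(1/K)$, and **$\bar\partial\chi$ is negligible**.

On $Z_1$, fix the sign of $e$ by requiring $\operatorname{Re}v>0$. Then $\tau\asymp|v|$ is positive and $\arg v$ is small. Put
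$$\eta=v^{1/3}w(a),\qquad r=\Theta(a)-\eta^3,$$
and label the preimages so that $\operatorname{Im}\eta\ge0$. We have $\eta\doteq|v|^{1/3}w$, and $r$ is small.

The labelling gives $\operatorname{Im}w\ge-\text{small}$. If the minus sign holds in Lemma 4(a), this forces $\tau=O(K)$. So for either sign
$$\operatorname{Im}w=\tau+O(K),\qquad\rho(a)=1,\qquad|\operatorname{Im}a'|/\ell=2\tau+O(K),\qquad\hat E(a)=O(1).\tag{10}$$
The last three statements use Lemma 4(b),(e). Define
$$\sigma_1=E(a)^2\,e^{2i\chi r}\,q(\Theta-\chi r)^{\kappa(\eta)}\,e^{-\chi L(\eta)}.\tag{11}$$
For $\eta\in S_1$ this equals
$$E(a)E(a')\big(2\cos2(\Theta-\chi r)+2\cos\theta\big)e^{-\chi L(\eta)}.\tag{12}$$
Expression (12) is symmetric in $a$ and $a'$. Where $\eta$ is interior to $S_1\cup(-S_1)$, it is a holomorphic function of the pair $(z,\chi)$. Hence $\sigma_1$ is well defined and smooth on $Z_1$, including where $\eta$ is real.

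**Lemma 6.** *On $Z_1$ the following hold.*

- *(a) $|\sigma_1|_k=O(1)$.*
- *(b) $|\bar\partial\sigma_1|_k$ is negligible.*
- *(c) $|\sigma_1-\sigma_0|_k$ is negligible where $\chi=0$.*
- *(d) $|\sigma_1|_k\gtrsim K^{-20}$ on $F(M)\cap Z_1$.*

*Proof.* Part (a) follows from (10) and §6.1.

On $Z_0$ we have $\chi=1$ and $\sigma_1=E(a)E(a')J(\eta)$, which is holomorphic. To prove (b) and (c), it remains to consider three cases, which cover $Z_1\setminus Z_0$.

*Case $|v|\le2K^{-7}$.* By (10), $\rho(a')=1$ and $\operatorname{Im}\eta=O(K^{-4/3})$. So $\eta$ is interior to $S_1\cup(-S_1)$, and (12) applies. Its derivative with respect to $\chi$ is $O(|E(a)|^2)$, which gives (b). Where $\chi=0$ we have $\sigma_1=E(a)^2q(\Theta)=\sigma_0$.

*Case $|w|\ge K^4$.* Here $\operatorname{Im}w=O(K^3)$, so $\eta$ is again interior to $S_1\cup(-S_1)$, and (b) follows in the same way. Where $\chi=0$ we have $\sigma_1=E(a)^2q(\Theta)$. This equals $\sigma_0$ if $\rho(a')=1$. If $\rho(a')<1$, then (10) gives $\tau\gtrsim K^2$ and $\operatorname{Im}w\gtrsim K^2$. By (9), $\operatorname{Im}\Theta\ge K$. So $E(a')/E(a)$ is negligible, which gives (c).

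*Case $|v|\ge K^3$.* By (10), $\rho(a')=0$, so $\sigma_0=E(a)^2$. Also $\operatorname{Im}\eta\gtrsim K^4$. If $\eta\in S_2$, then $\log q(\Theta-\chi r)$ is negligible by (9). If $\eta\notin S_2$, then $\kappa=0$. This gives (c).

In this last case $a$ and $\eta$ are locally holomorphic in $z$, and $d\eta$ is bounded by a power of $k$. Every term of $\bar\partial\sigma_1$ contains one of the negligible factors $\bar\partial\chi$, $g(\eta)$, or $\kappa_{\bar\eta}\log q(\Theta-\chi r)$. The remaining factors are bounded by a power of $k$ times $|E(a)|^2$. This gives (b).

For (d), let $z=F(a)$ with $a$ real. By the last assertion of Lemma 4, $\operatorname{Im}w(a)\doteq\tau\gtrsim K^{-7}$. Hence $\operatorname{Im}\big(v^{1/3}w(a)\big)\ge K^{-10}$. So the real preimage is the one labelled $a$ in (11), and $\hat E(a)\ge\frac12$.

All the other factors in (11) are bounded below, except possibly $q^\kappa$ when $\eta\in S_1$ and $|\eta|>\frac12$. In that case (9) gives $\operatorname{Im}(\Theta-\chi r)\gtrsim K^{-10}$. So each of the two factors of $q$ has modulus $\gtrsim K^{-10}$. ∎

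## 7. Proof of Theorem A

**Rational convexity.** Let $\psi$ be a fixed smooth function of $K^{-8}w^2$, $K^{-6}v^2$ and $K^{14}v^2$, with values in $[0,1]$, that is supported in $Z_1$ and equals $1$ near $\operatorname{supp}\chi$. Extend it by zero to $U$. Its differential is bounded by a power of $k$. Put
$$\sigma=\psi\sigma_1+(1-\psi)\sigma_0.$$
Then
$$\bar\partial\sigma=\psi\,\bar\partial\sigma_1+(1-\psi)\,\bar\partial\sigma_0+(\sigma_1-\sigma_0)\,\bar\partial\psi .$$
By Lemmas 5 and 6, $\sigma$ is smooth on $U$, $|\sigma|_k=O(1)$, and $|\bar\partial\sigma|_k$ is negligible. Moreover $\sigma=\sigma_0$ outside $Z_1$, and $|\sigma-\sigma_1|_k$ is negligible on $Z_1$. So $|\sigma|_k\gtrsim k^{-6}$ on $F(M)$. Since $F-f$ is negligible on $M$, Lemma 1 shows that $X$ is rationally convex.

**Approximation.** The theorem of O'Farrell–Preskenis–Walsh [OPW], combined with the Oka–Weil theorem as in [SS2], gives the following statement. *Let $Y$ be rationally convex and $Y'\subset Y$ closed, with $Y\setminus Y'$ locally contained in totally real submanifolds. Then $g\in C(Y)$ belongs to $\mathcal R(Y)$ whenever $g|_{Y'}$ belongs to the closure $\mathcal A$ of $\mathcal R(Y)|_{Y'}$.*

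In this situation $\mathcal R(Y)$ contains every continuous function that vanishes on $Y'$. So $Y'$ is rationally convex and is the spectrum of $\mathcal A$. Polynomials without zeros on $Y'$ are then invertible in $\mathcal A$, and hence $\mathcal A=\mathcal R(Y')$. Thus $\mathcal R(Y')=C(Y')$ implies $\mathcal R(Y)=C(Y)$.

Apply this along the chain of closed sets
$$X\supset X_1\supset f(\Sigma)\supset\emptyset,$$
where $X_1$ is the set of values of type 2 or 3. The first two differences lie locally in a single Lagrangian branch. In the coordinates of Lemma 2, $\Sigma$ lies locally in the hypersurface $\{\operatorname{Re}\det df=0\}$. This hypersurface is transverse to $\partial_t$, so $f$ maps it onto an isotropic, hence totally real, submanifold. Therefore $\mathcal R(X)=C(X)$. ∎

## 8. Proof of Theorem B

The notation of this section is independent of the preceding ones. The idea is that triple points impose linear relations on winding numbers, and an infinite chain of such relations can force a winding number to vanish. We first take $n=2$.

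**Two functions.** In the $(u,y)$-plane consider the points
$$S_j=(2j,0),\qquad P_j=(2j+1,1),\qquad Q_j=(2j+1,-1),\qquad j\in\mathbb Z.$$
Join each of $P_j$ and $Q_j$ to both $S_j$ and $S_{j+1}$ by segments. Add the vertical segments from $P_j$ up to $y=2$ and from $Q_j$ down to $y=-2$. The result is an embedded planar graph.

Choose smooth real functions $A,B$ on the plane with the following properties.

- $(A,B)(u+2,y)=\frac12(A,B)(u,y)$, and $A=B=0$ for $|y|\ge3/2$.
- Near $S_j$, $P_j$, $Q_j$, the pair $(A,B)$ is constant, with values $(2^{-j},2^{-j})$, $(2^{-j},0)$, $(0,2^{-j})$ respectively.
- $A$ is constant near $S_jP_j$ and near the vertical edge at $Q_j$.
- $B$ is constant near $S_jQ_j$ and near the vertical edge at $P_j$.
- $A+B$ is constant near $P_jS_{j+1}$ and near $Q_jS_{j+1}$.
- Near the vertical edge at $P_0$, $A=a(y)$, where $a'<0$ on $(\frac54,\frac32)$ and $a'=0$ elsewhere.

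On each edge, the function required to be constant has equal prescribed values at the two ends. So we can interpolate along each edge between the end values, and then multiply by a periodic cut-off function equal to $1$ near the graph.

Multiply $A$ and $B$ by a cut-off function of $u$ that equals $0$ for $u\le-2$ and $1$ for $u\ge-1$. Substitute $u=1/x-3$ for $x>0$, and extend by zero to $x\le0$. As $x\to0^+$, every derivative is bounded by $2^{-1/(2x)}$ times a power of $1/x$. We obtain smooth functions of $(x,y)$ supported in $[0,1]\times[-2,2]$.

We keep the names $A,B$, and the names of the vertices with $j\ge0$. Now $S_j\to(0,0)$ and $P_0=(\frac14,1)$. Multiply $A$, $B$ and $a$ by a positive constant so that $|\nabla A|,|\nabla B|<1$.

**The immersion.** Over the square $W=(-3,3)^2$ consider the three Lagrangian graphs in $\mathbb C^2=\mathbb R^2+i\mathbb R^2$ given by
$$\iota_0(\xi)=\xi,\qquad\iota_1(\xi)=\xi+i\nabla A(\xi),\qquad\iota_2(\xi)=\xi-i\nabla B(\xi).$$
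They coincide on the connected set $O=W\setminus\big((0,1)\times(-2,2)\big)$.

Let $\Gamma\subset\mathbb C$ be a smooth Jordan curve that meets the rectangle $(-3,3)+i(-1,1)$ exactly in $(-3,3)$. Take a connected triple cover of the Lagrangian torus $\Gamma\times\Gamma$, and replace its three sheets over $W$ by $\iota_0,\iota_1,\iota_2$. This is a smooth Lagrangian immersion of a torus, with at most three points in each fibre. Let $X$ be its image.

The Jordan domain
$$\Delta=\{(\tfrac14,\,y+iy'):\ \tfrac54<y<\tfrac32,\ a'(y)<y'<0\}$$
lies in a complex line. Its boundary consists of one arc in $\iota_0(W)$ and one arc in $\iota_1(W)$. The domain $\Delta$ is not contained in $X$, because $X$ is a finite union of compact totally real pieces. We show that a polynomial $p$ without zeros on $X$ has no zeros in $\Delta$.

**Winding numbers.** Write $p\circ\iota_l=e^{2\pi ig_l}$ with $g_l$ continuous on $W$, normalized so that $g_0=g_1=g_2$ on $O$. Put
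$$n_A=g_1-g_0,\qquad n_B=g_0-g_2 .$$
The continuous functions $n_A$, $n_B$ and $n_A+n_B$ take integer values where $\nabla A$, $\nabla B$ and $\nabla(A+B)$ vanish, respectively. So each is constant along the corresponding edges, and all three are integers at the vertices.

Since $S_j\to(0,0)\in O$, we have $n_A=n_B=0$ at $S_j$ for large $j$. Suppose that this holds at $S_{j+1}$, where $j\ge0$. Then $n_A+n_B=0$ at $P_j$ and at $Q_j$. The vertical edges end in $O$, so $n_B(P_j)=0$ and $n_A(Q_j)=0$. Hence both functions vanish at $P_j$ and at $Q_j$. Finally,
$$n_A(S_j)=n_A(P_j)=0,\qquad n_B(S_j)=n_B(Q_j)=0.$$
By descending induction, $n_A(P_0)=0$.

On the vertical edge at $P_0$ we have $\nabla A=0$ for $y\le\frac54$ and for $y\ge\frac32$. So $n_A$ vanishes at $(\frac14,\frac54)$ and at $(\frac14,\frac32)$. Thus $g_0$ and $g_1$ agree at the two points where the arcs of $\partial\Delta$ meet, and $p$ has a continuous logarithm on $\partial\Delta$. By the argument principle, $p$ has no zeros in $\Delta$. Hence $X$ is not rationally convex.

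For $n>2$, take the product with $n-2$ unit circles and apply the same argument in a slice. ∎
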